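\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{example}[equation]{Example}
\newcommand{\npar}{\medskip\par\noindent\refstepcounter{equation}{\bf\theequation.}\ }
\def\Res{{\rm Res}}\def\Ind{{\rm Ind}}\def\Inf{{\rm Inf}}\def\Def{{\rm Def}}
\def\Indinf{{\rm Indinf}}\def\Defres{{\rm Defres}}
\def\Out{{\rm Out}}\def\Aut{{\rm Aut}}\def\St{{\rm St}}\def\tr{{\rm tr}}\def\gr{{\rm gr}\,}
\def\un{{\bf 1}}\def\F{\mathbb{F}}\def\Q{\mathbb{Q}}\def\V{\mathbb{V}}
\def\CT{\mathcal{T}}\def\CK{\mathcal{K}}\def\CB{\mathcal{B}}
\def\normal{\trianglelefteq}
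\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\Large\bf Simple $p$-biset functors in characteristic $p$,}\vspace{2ex}
\centerline{\Large\bf and modular double Burnside algebras}\vspace{.8cm}
\begin{center}
\begin{minipage}{11.5cm}
{\footnotesize {\bf Abstract:} Let $k$ be an algebraically closed field of characteristic $p$. We compute the evaluation $S_{Q,V}(P)$ of every simple $p$-biset functor over $k$ at every finite $p$-group $P$. Outside two explicit families of pairs $(Q,V)$, it is the direct sum, over the conjugacy classes of sections $(T,S)$ of $P$ with $T/S\cong Q$, of the images of the trace maps of the groups $N_P(T,S)/T$ on $V$. In both exceptional families $V$ is a Steinberg module, and we give closed formulas there too.\par
This classifies the simple modules of the double Burnside algebra $kB(P,P)$, and gives their dimensions. We also obtain all the composition factors of the Burnside $p$-biset functor $kB$, with their multiplicities.\par}
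\end{minipage}
\end{center}

\section{Introduction}
Let $p$ be a prime number. The simple $p$-biset functors $S_{Q,V}$ over a field $k$ are indexed by a finite $p$-group $Q$ and a simple $k\Out(Q)$-module $V$ (\cite{doublact}). Their non-zero evaluations at a $p$-group $P$ are the simple modules of the double Burnside algebra $kB(P,P)$. Computing these evaluations, or merely deciding which of them vanish, is a basic problem of the theory (see \cite{bst1}, \cite{bst2}, \cite{rognerud}). In general $\dim S_{Q,V}(P)$ is known as the rank of a bilinear form (\cite{bst1}).

When $p$ is invertible in $k$, the Burnside algebra of $P$ has many idempotents. Starting from them, S.~Bouc \cite{idempotents} decomposed the evaluations of $p$-biset functors, and the category of these functors. In characteristic 0, he later found the dimension of the evaluations of $S_{Q,k}$ (\cite{somesimple}). In characteristic $p$, the Burnside algebra of $P$ is local, and these methods are not available. Formulas were known there for rational functors (\cite{fonctrq}, \cite{book} Chapter~10), and when all the sections of $P$ with quotient $Q$ are minimal (\cite{bst2}).

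In this paper we solve the problem in characteristic $p$. From now on, $k$ is algebraically closed of characteristic $p$. Set
$$\CT_{Q,V}(P)=\bigoplus_{(T,S)}\tr_\un^{N_P(T,S)/T}(V)\;,$$
where $(T,S)$ runs through the sections of $P$ with $T/S\cong Q$, up to conjugation. Here $N_P(T,S)/T$ acts on $V$ through $\Out(T/S)$, and the trace is the sum of its elements.

Two families of pairs $(Q,V)$ will be special.
\begin{itemize}
\item The {\em toric} pairs are the pairs $(E_m,\St)$, for $m\geq0$, where $E_m$ is elementary abelian of rank $m$ and $\St$ is the Steinberg module of $GL_m(p)$.
\item The {\em symplectic} pairs are the pairs $(R_n,\St_i)$, for $n\geq0$ and $0\leq i\leq p-2$. Here $R$ is a non-trivial Roquette group (see \ref{roquette}), and $R_n=R*X*\cdots*X$ is its central product with $n$ copies of $X$, the extraspecial group of order $p^3$ generated by two elements of order $p$. The group $\Out(R_n)$ acts on a symplectic or quadratic space of Witt index $n$, and $\St_i$ is a twist of the Steinberg module of this space (see \ref{defSt}).
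\end{itemize}
The two families have only $(C_p,k)$ in common. All other pairs are called {\em generic}. Brackets denote classes in the Grothendieck group of $k\Out(P)$-modules.

\begin{theorem}\label{main}
Let $P$ and $Q\neq\un$ be finite $p$-groups, and $V$ be a simple $k\Out(Q)$-module.
\begin{enumerate}
\item If $(Q,V)$ is generic, then $S_{Q,V}(P)\cong\CT_{Q,V}(P)$ as $k\Out(P)$-modules.
\item If $(Q,V)=(E_m,\St)$, then $S_{Q,V}(P)\cong\CT_{E_m,\St}(P)\oplus\CT_{E_{m+1},\St}(P)$ as $k\Out(P)$-modules.
\item If $(Q,V)=(R_n,\St_i)\neq(C_p,k)$, then
$$[S_{Q,V}(P)]=\sum_{j\geq0}(-1)^j\,[\CT_{R_{n+j},\St_i}(P)]\;.$$
\end{enumerate}
\end{theorem}
The remaining case $Q=\un$ is known, and recalled in \ref{trivial}. For instance, if $Q$ is neither a Roquette group nor $D_8$, then {\em $\dim S_{Q,k}(P)$ is the number of conjugacy classes of subgroups $S$ of $P$ such that $N_P(S)/S\cong Q$}. We deduce the composition factors of the Burnside functor $kB$ (Theorem~\ref{burnside}). In characteristic different from $p$, these were found by Bouc and J.~Th\'evenaz \cite{both}.

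Sums of traces first appeared in P.~Webb's formula for simple global Mackey functors \cite{webb}. Bouc, R.~Stancu and Th\'evenaz \cite{bst2} proved that $S_{Q,V}(P)\cong\CT_{Q,V}(P)$ when all the sections involved are minimal. For bisets which are free on one side, the analogous dimensions are multiplicities of stable summands of $BP$, and they are expressed as ranks in \cite{bf} and \cite{mp}. Our relations \ref{relations}(2) and (\ref{heis}) are analogues of the abelian and Heisenberg relations between monomial characters (\cite{deligne}) or permutation characters (\cite{dade}). Assertion~2 resembles the splitting of the Steinberg summand of $BE_m$ in \cite{mitchell}.

Section~2 collects the background. In Section~3 we construct a surjection $\CT_{Q,V}(P)\to S_{Q,V}(P)$, for non-toric pairs. Section~4 contains the main step: by summing over maximal subgroups, we show that a smallest group at which this map has a kernel has order at most $p^2|Q|$. Section~5 describes the groups $R_n$, and Section~6 treats the groups of order at most $p^2|Q|$, which proves Assertion~1. Assertions~2 and~3 are proved in Sections~7 and~8, and the applications are in Section~9.

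\section{Review of sections and simple functors}
\npar A section of a finite $p$-group $P$ is written $x=(T_x,S_x)$, with $S_x\normal T_x\leq P$. Set $N_P(x)=N_P(T_x)\cap N_P(S_x)$ and $W_P(x)=N_P(x)/T_x$. Two sections $x$ and $y$ are {\em linked} if
$$T_x\cap S_y=S_x\cap T_y\;,\quad (T_x\cap T_y)S_x=T_x\;,\quad (T_x\cap T_y)S_y=T_y\;.$$
The identity of $T_x\cap T_y$ then induces an isomorphism $\rho_{y,x}:T_x/S_x\to T_y/S_y$. If moreover $T_x\leq T_y$, we write $x\preceq y$. This is an order relation, along which the maps $\rho$ are transitive.

\npar We refer to \cite{book}, Chapters 2 to 4, for biset functors. Let $F=S_{Q,V}$. Then $F(Q)=V$, and $F$ vanishes on the other groups of order at most $|Q|$. The dual of $F$ is $S_{Q,V^*}$. Let $\Sigma(P)$ be the set of sections of $P$ with quotient isomorphic to $Q$. For $x\in\Sigma(P)$ and $v\in V_x=F(T_x/S_x)$, set
$$[x,v]=[x,v]_P=\Indinf_{T_x/S_x}^P v\in F(P)\;.$$
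When $x\preceq y$, we identify $V_x$ with $V_y$ via $\rho_{y,x}$. As $F$ is simple, the elements $[x,v]$ span $F(P)$, and the maps $\Defres_y=\Defres^P_{T_y/S_y}$, for $y\in\Sigma(P)$, have no common kernel. The Mackey formula gives
\begin{equation}\label{link}
\Defres_y[x,v]=\sum_{\substack{g\in[T_y\backslash P/T_x]\\ {}^gx\ {\rm linked\ to}\ y}}\rho_{y,{}^gx}({}^gv)\;.
\end{equation}
Similarly, if $M$ is a maximal subgroup of $P$, and $x\cap M=(T_x\cap M,S_x\cap M)$,
\begin{equation}\label{res}
\Res_M^P[x,v]=\begin{cases}\sum_{g\in[P/M]}[{}^gx,{}^gv]_M&\text{if }T_x\leq M,\\ [x\cap M,v]_M&\text{if }S_x\nleq M,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
If $Y\normal P$ and $Y\leq T_x$, then
\begin{equation}\label{def}
\Def^P_{P/Y}[x,v]=\begin{cases}[(T_x/Y,S_x/Y),v]_{P/Y}&\text{if }Y\leq S_x,\\0&\text{otherwise.}\end{cases}
\end{equation}

\npar\label{roquette} A $p$-group is a {\em Roquette group} if its normal abelian subgroups are cyclic. These are the cyclic groups, the generalized quaternion groups, and the dihedral and semidihedral groups of order at least 16. Such a group $R$ has a unique faithful simple $\Q R$-module $\phi_R$. Every simple $\Q P$-module is obtained by inflation and induction from some $\phi_R$ with the same endomorphism algebra. The group $R$ is then unique up to isomorphism, and called the {\em type} of the module (\cite{book} Chapter~9). Let $\pi_R(P)$ be the class of the permutation $k\Out(P)$-module on the set of simple $\Q P$-modules of type $R$.

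\npar\label{trivial} By (\ref{link}), the space $S_{\un,k}(P)$ is the quotient of $kB(P)$ by the radical of the form $|T\backslash P/T'|$, which is the scalar product of permutation characters. By the Ritter--Segal theorem, it is also the quotient of $kR_\Q(P)$ by the radical of the scalar product. The simple $\Q P$-modules are orthogonal, and the endomorphism algebra of $\phi_R$ has dimension prime to $p$ exactly when $|R|\leq p$. Hence (see \cite{fonctrq})
$$[S_{\un,k}(P)]=\pi_\un(P)+\pi_{C_p}(P)\;.$$

\section{Centric sections}
\begin{definition}
For a section $x$ of $P$, let $I_P(x)$ be the group of elements of $N_P(x)$ which induce an inner automorphism of $T_x/S_x$. The section is {\em centric} in $P$ if $I_P(x)=T_x$. It is {\em core-free} if $S_x$ contains no non-trivial normal subgroup of $P$.
\end{definition}
If $x$ is centric, then $Z(P)\leq T_x$. Moreover
\begin{equation}\label{inertia}
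d\preceq x\ \text{ and }\ T_d\normal T_x\quad\Longrightarrow\quad T_x\leq I_P(d)\;,
\end{equation}
because $T_x=T_dS_x$ and $[T_d,S_x]\leq T_d\cap S_x=S_d$.

\begin{notation}
For $x\in\Sigma(P)$, let $\tr_x$ be the trace map of $W_P(x)$ on $V_x$. We view $\CT(P)=\CT_{Q,V}(P)$ as the space of families $c=(c_x)_{x\in\Sigma(P)}$ with $c_x\in\tr_x(V_x)$ and $c_{{}^gx}={}^gc_x$ for $g\in P$. This is a $k\Out(P)$-module. It is spanned by the families $\langle x,v\rangle$, for $v\in V_x$, defined by
$$\langle x,v\rangle_y=\sum_{g\in[P/T_x],\ {}^gx=y}{}^gv\;.$$
\end{notation}
Since $I_P(x)$ acts trivially on $V_x$, the support of an element of $\CT(P)$ consists of centric sections.

\begin{lemma}\label{theta}
Let $\varphi:Q\to\F_p$ be a surjective homomorphism with kernel $K$. Let $\Gamma_K$ be the group of automorphisms of $Q$ of the form $g\mapsto gu^{\varphi(g)}$, with $u\in\Omega_1Z(Q)$, and let $\theta_K$ be the sum of its elements. If $(Q,V)$ is not toric, then $\theta_KV=0$.
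\end{lemma}
\begin{proof}
Suppose that $Q$ is not elementary abelian. Then $Z_0=\Omega_1Z(Q)\cap\Phi(Q)$ is non-trivial. The automorphisms $g\mapsto g\lambda(g)$, for $\lambda\in{\rm Hom}(Q,Z_0)$ (see \cite{idempotents} Section~6), form a normal $p$-subgroup of $\Aut(Q)$. This subgroup acts trivially on $V$, and meets $\Gamma_K$ non-trivially. Hence $\theta_KV=0$.

Now let $Q=E_m$. Then $V$ is the restriction of a simple rational $GL_m$-module of highest weight $\lambda$, with $0\leq\lambda_i-\lambda_{i+1}\leq p-1$ (\cite{humphreys-book}). All the coordinates of its weights lie between $\lambda_m$ and $\lambda_1$. In a suitable basis, $\Gamma_K$ is the product of $\{{\rm diag}(1,\ldots,1,t)\mid t\in\F_p^\times\}$ and the group $U$ generated by the root subgroups $x_{im}(\F_p)$, for $i<m$. As $\sum_{t\in\F_p}t^j=0$ for $0\leq j<p-1$, the sum of the elements of $U$ lowers the last coordinate of weights by at least $(m-1)(p-1)$. So if $\theta_KV\neq0$, then $\lambda_i-\lambda_{i+1}=p-1$ for all $i$, and the image of this sum lies in weights with last coordinate $\lambda_m$. We also need $\sum_{t\neq0}t^{\lambda_m}\neq0$, so $p-1$ divides $\lambda_m$. Thus $V=\St$.
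\end{proof}

\begin{proposition}\label{relations}
Suppose that $(Q,V)$ is not toric. Let $d\in\Sigma(P)$ and $v\in V_d$.
\begin{enumerate}
\item If $d$ is centric and $\tr_d(v)=0$, then $[d,v]=0$.
\item If $T_d<T\leq I_P(d)$ and $|T:T_d|=p$, then
$[d,v]=\sum_{x\succ d,\ T_x=T}\,[x,v]$.
\end{enumerate}
\end{proposition}
\begin{proof}
By transitivity of $\Indinf$, we may assume that $d=(D,\un)$, and that $P=N_P(d)$ in Assertion~1, or $P=T$ in Assertion~2.

(1) A section $y$ linked to $d$ satisfies $d\preceq y$, so $y=d$ by (\ref{inertia}). As $\Defres_d[d,v]=\tr_d(v)=0$, all the maps $\Defres_y$ kill $[d,v]$.

(2) The sum runs over the sections $(P,S)$, where $S$ is a central subgroup of order $p$ not contained in $D$. Their number is 0 or $|\Omega_1Z(D)|$, hence a multiple of $p$. We apply $\Defres_y$ to both sides. For $y=(P,S')$, both give $v$ if $S'\nleq D$, and 0 otherwise. For $y=d$, both give 0.

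There remains $y=(D',\un)$ with $D'\neq D$. The left hand side gives 0, and on the right only the subgroups $S\nleq D'$ contribute. Suppose that $\langle s\rangle$ is one of them. Then $D'=\{gs^{\varphi(g)}\mid g\in D\}$ for a surjection $\varphi:D\to\F_p$, with kernel $K$ say. For $S=\langle su^{-1}\rangle$, where $u\in\Omega_1Z(D)$, the map $D'\to P/S\cong D$ sends $gs^{\varphi(g)}$ to $gu^{\varphi(g)}$. It is bijective if and only if $S\nleq D'$. So the right hand side gives the image of $\theta_Kv$ under the isomorphism $g\mapsto gs^{\varphi(g)}$, which is 0 by Lemma~\ref{theta}.
\end{proof}

\begin{corollary}\label{gamma}
Suppose that $(Q,V)$ is not toric.
\begin{enumerate}
\item Each $[d,v]$ is a (possibly empty) sum of terms $[x,v]$, with $x\succeq d$ centric.
\item There is a surjective map of $k\Out(P)$-modules $\gamma_P:\CT(P)\to F(P)$ such that $\gamma_P\langle x,v\rangle=[x,v]$ whenever $x$ is centric.
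\item The maps $\Defres_y$, for centric $y\in\Sigma(P)$, have no common kernel on $F(P)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Iterating \ref{relations}(2) gives Assertion~1, and $\gamma_P$ is well defined by \ref{relations}(1). Assertion~3 is the transpose of Assertion~1 for the non-toric pair $(Q,V^*)$.
\end{proof}

\section{Reduction to groups of order at most $p^2|Q|$}
\begin{notation}
Let $A\normal P$. A section $x$ {\em covers} $A$ if $A\leq T_x$ and $A\cap S_x=\un$. Let $\CT(P;A)$ be the space of elements of $\CT(P)$ supported on such sections, and $F(P;A)$ be the span of the corresponding elements $[x,v]$.
\end{notation}
If $d$ covers $A$ and $d\preceq x$, then $x$ covers $A$. So $F(P;A)=\gamma_P\CT(P;A)$ in the non-toric case. We will use the next theorem with $A=\un$ and with $A\cong E_2$.

\begin{theorem}\label{reduction}
Suppose that $(Q,V)$ is not toric. Let $A\normal P$, and assume that $\gamma_{P'}$ is injective on $\CT(P';A')$ whenever $|P'|<|P|$ and $A\cong A'\normal P'$. Let $c$ be a non-zero element of $\CT(P;A)$ such that $\gamma_P(c)=0$. Then $|P|\leq p^2|Q|$, and the sections in the support of $c$ are core-free.
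\end{theorem}
\begin{proof}
\underline{First step: deflation.} Let $Y$ be a central subgroup of order $p$ of $P$. The components $c_x$ with $Y\leq S_x$ define an element $c'$ of $\CT(P/Y)$, and $\gamma_{P/Y}(c')=\Def_{P/Y}^P\gamma_P(c)=0$ by (\ref{def}). If $c'\neq0$, then $A\cap Y=\un$ and $c'\in\CT(P/Y;AY/Y)$, against the assumption. So the support of $c$ consists of core-free sections.

Suppose from now on that $|P|>p^2|Q|$. Choose $x=(T,S)$ in the support of $c$ with $n=|T|$ minimal. As $x$ is core-free, $T\neq P$. Write $c=\sum_i\langle y_i,v_i\rangle$, where the $y_i$ belong to the support of $c$.

\smallskip\noindent
\underline{Second step: restriction.} Let $M\geq T$ be a maximal subgroup of $P$. By assumption $\gamma_M:\CT(M;A)\to F(M;A)$ is bijective. Let $\epsilon:F(M;A)\to V_x$ be its inverse, followed by the projection on the component $x$. If $d\in\Sigma(M)$ covers $A$, and if $d$ is centric in $M$ or $|T_d|\geq n$, then
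\begin{equation}\label{epsilon}
\epsilon[d,v]_M=\sum_{g\in[M/T_d],\ {}^gd=x}{}^gv\;.
\end{equation}
Indeed this is the definition if $d$ is centric. Otherwise both sides are 0, by Corollary~\ref{gamma}(1) and because $x$ is centric.

We apply $\epsilon\circ\Res_M^P$ to the relation $\sum_i[y_i,v_i]=0$, using (\ref{res}). By (\ref{epsilon}), the terms with $T_{y_i}\leq M$ add up to $c_x$.

Consider a term $[y,v]$ with $S_y\nleq M$, and set $d=y\cap M$. By (\ref{inertia}) we have $T_y\leq I_P(d)$. So $|I_P(d):I_M(d)|=p$, and $d$ is not conjugate to $x$, since it is not centric in $P$. Hence $\epsilon[d,v]_M=0$ if $|T_y|>n$, or if $d$ is centric in $M$. In the remaining case, choose a central subgroup $T_1/T_d$ of order $p$ of $I_M(d)/T_d$. Then $|T_1|=n$, so \ref{relations}(2) and (\ref{epsilon}) give
$$\epsilon[d,v]_M=\sum_{\substack{g\in[M/T_1]\\ {}^gT_1=T,\ {}^gd\prec x}}{}^gv\;.$$
The group $I_M(d)/T_1$ acts freely on the right on the index set, and leaves the summands unchanged. So the sum is 0 unless $I_M(d)=T_1$, that is $|I_P(d):T_d|=p^2$. In that case ${}^gd\prec x$ already implies ${}^gT_1=T$, by (\ref{inertia}).

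Let $\mathcal{D}$ be the set of sections $e\prec x$ such that $|T:T_e|=|I_P(e):T|=p$. We have shown that
\begin{equation}\label{first}
c_x+\sum_{e\in\mathcal{D}}\ \sum_{\substack{i:\ |T_{y_i}|=n\\ S_{y_i}\nleq M}}\ \sum_{\substack{g\in[T\backslash M]\\ {}^g(y_i\cap M)=e}}{}^gv_i=0\;,
\end{equation}
where ${}^gv_i$ is carried to $V_x$ through $V_e$.

\smallskip\noindent
\underline{Third step: summation over $M$.} For $e\in\mathcal{D}$, set
$$h_e=\sum_{i:\ |T_{y_i}|=n}\ \sum_{\substack{g\in[I_P(e)\backslash P]\\ e\prec{}^gy_i,\ {}^gT_{y_i}\neq T}}{}^gv_i\ \in V_e=V_x\;.$$
This is well defined, because $I_P(e)$ normalizes $T$ and acts trivially on $V_e$. It does not depend on $M$.

If $I_P(e)\leq M$, then $e$ contributes nothing to (\ref{first}), by (\ref{inertia}). Otherwise $I_P(e)\cap M=T$, so $I_P(e)\backslash P$ identifies with $T\backslash M$. Moreover a section $y\succ e$ with $|T_y|=n$ has $T_y\leq I_P(e)$. Hence $T_y\neq T$ if and only if $S_y\nleq M$, and then $y\cap M=e$. Thus $e$ contributes $h_e$, and (\ref{first}) reads
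\begin{equation}\label{second}
c_x+\sum_{e\in\mathcal{D},\ I_P(e)\nleq M}h_e=0\;.
\end{equation}
If $I_P(e)=P$ for some $e\in\mathcal{D}$, then $S_e$ is a normal subgroup of $P$ contained in $S$. So $S_e=\un$ and $|P|=p^2|Q|$, which we have excluded. Hence $T$ and all the groups $I_P(e)$ are proper subgroups of $P$.

Now the number of maximal subgroups of $P$ containing a given proper subgroup is congruent to 1 modulo $p$. When we sum (\ref{second}) over all maximal subgroups $M\geq T$, the coefficient of $c_x$ is therefore 1, and that of each $h_e$ is $1-1=0$. Thus $c_x=0$, a contradiction.
\end{proof}

\section{Groups of symplectic type}
\npar Let $H$ be a $p$-group with a central subgroup $C=\langle z\rangle$ of order $p$. Let $\CB$ be the normal subgroup of elements $w$ such that $[H,w]\leq C$, and such that $w^p=1$ if $p$ is odd, or $w^2\in C$ if $p=2$. For $g\in H$ and $w\in\CB$, define $\beta(g,w)\in\F_p$ by $gw=wgz^{\beta(g,w)}$. Then $\beta$ is additive in each variable, and it induces an alternating form on the $\F_p$-space
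$$\V=\V(H)=\CB/C\;.$$
If $p=2$, it is the polar form of the quadratic form $q$ given by $w^2=z^{q(w)}$. A vector $w$ is {\em singular} if $w^p=1$. Let ${\rm rad}\,\V$ be the space of singular vectors orthogonal to $\V$. We call $\V$ {\em non-degenerate} if ${\rm rad}\,\V=0$, and we denote its isometry group by $O(\V)$.

A {\em point} of $(H,C)$ is a non-central normal subgroup $A=\langle a\rangle\times C\cong E_2$ of $H$. It defines a singular line of $\V$. Two points are {\em opposite} if they do not commute. In this case they generate a group isomorphic to $X$, and if $D$ is its centralizer, then
\begin{equation}\label{split}
H=D*X\;,\qquad \V(H)=\V(D)\perp\V(X)\;,
\end{equation}
where $\V(X)$ is a hyperbolic plane.

The $p$ sections $(C_H(A),S)$, where $S$ is a complement of $C$ in $A$, are said to be {\em attached} to $A$. They are conjugate, with normalizer $C_H(A)$. So their quotients can be identified, canonically up to inner automorphisms, with a single group $H_A$. Sections attached to opposite points $A$ and $B$ are linked. This gives a well defined outer isomorphism $\rho_{A,B}:H_B\to H_A$, which is the identity when both groups are identified with $D$.

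\npar\label{autos} We need two kinds of automorphisms of $H$. That the formulas below define automorphisms follows directly from the definition of $\beta$.

$\bullet$ Let $t\in\F_p^\times$ and $u\in\CB$, with $q(u)=1$ if $p=2$. Set
$$\tau_{u,t}(g)=g\,u^{t\beta(g,u)}z^{-t\beta(g,u)^2/2}\;.$$
For $p=2$, the last factor is omitted and the exponent of $u$ is 0 or 1. An automorphism which is trivial on $C_H(u)$ and agrees with $\tau_{u,t}$ modulo $C$ differs from $\tau_{u,t}$ by conjugation by a power of $u$. In particular the class of $\tau_{u,t}$ in $\Out(H)$ depends only on $t$ and on the image of $u$ in $\V$. Summing over all these pairs $(u,t)\in\V\times\F_p^\times$, we set
$$\zeta(H,C)=\sum_{u,t}\tau_{u,t}\in k\Out(H)\;.$$

$\bullet$ Let $A=\langle a\rangle C$ and $B=\langle b\rangle C$ be distinct commuting points. Set
$$\varepsilon_{a,b}(g)=g\,a^{\beta(g,b)}b^{\beta(g,a)}z^{-\beta(g,a)\beta(g,b)}\;.$$
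This automorphism fixes $AB$ pointwise, and induces the identity on $H_A$ and $H_B$. It acts on $\V$ by $w\mapsto w+\beta(w,b)a+\beta(w,a)b$. So its orbits on the points opposite to $B$ have length $p$.

\begin{lemma}\label{hall}
The space $\V=\V(H)$ is non-degenerate of Witt index $n$ if and only if $H\cong R_n$ for a non-trivial Roquette group $R$. In this case:
\begin{enumerate}
\item $Z(H)$ is cyclic, and the points correspond to the singular lines of $\V$.
\item The map $C_{\Aut(H)}(C)\to O(\V)$ is surjective, and its kernel is a $p$-group.
\item For each point $A$, we have $H_A\cong R_{n-1}$ and $\V(H_A)=A^\perp/A$.
\end{enumerate}
\end{lemma}
\begin{proof}
The space $\V$ has a non-zero singular vector if and only if $C$ lies in a normal subgroup isomorphic to $E_2$, that is if $H$ is not a Roquette group. If $\V$ is non-degenerate, such a vector lies in a hyperbolic plane. So the first statement follows by induction from (\ref{split}), and Assertion~1 is then clear.

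The $\tau_{u,t}$ induce all the transvections of $O(\V)$. These generate $O(\V)$, except that they generate a subgroup of index 2 in $O_4^+(2)$ (\cite{taylor}, Chapters 8 and 11; for $p=2$ and $\dim\V=2n+1$, one has $O(\V)\cong Sp_{2n}(2)$). In the exceptional case $H\cong Q_8*Q_8$, and exchanging the factors gives the other coset. A $p'$-element of the kernel is trivial on $\CB$, hence on the factors $X$, so it normalizes their centralizer $R$. It is trivial on $R$, since either $R$ is cyclic, or $R\cong Q_8$ lies in $\CB$, or $\Aut(R)$ is a 2-group. This proves Assertion~2.

As $O(\V)$ is transitive on singular lines, we may assume in Assertion~3 that $A$ lies in the last factor $X$, and apply (\ref{split}).
\end{proof}

\npar\label{defSt} Let $H\cong R_n$. Let $\St(H)$ be the reduced homology over $k$, in degree $n-1$, of the poset of non-zero totally singular subspaces of $\V$. Its elements are the linear combinations of complete flags such that, for any flag with one missing member, the coefficients of its completions add up to 0. It is the trivial module if $n=0$ or $H\cong D_8$. Otherwise it restricts to the Steinberg module of $Sp_{2n}(p)$ or $\Omega^\pm_{2m}(2)$, so it is simple and non-trivial. We set
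$$\St_i(H)=\St(H)\otimes(k\otimes_{\F_p}C)^{\otimes i}\;.$$
This is functorial with respect to group isomorphisms. For $\sigma\in\St_i(H)$ and a point $B$, let $\sigma_B\in\St_i(H_B)$ be obtained by keeping only the flags which start with $B$, viewed as flags of $B^\perp/B$.

\begin{lemma}\label{solomon}
Let $A$ be a point of $H\cong R_n$, and let $B$ run through the points opposite to $A$.
\begin{enumerate}
\item The map $\sigma\mapsto(\sigma_B)_B$ is an isomorphism $\St_i(H)\to\bigoplus_B\St_i(H_B)$.
\item For $\sigma\in\St_i(H)$, we have $\sigma_A+\sum_B\rho_{A,B}(\sigma_B)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $i=0$. Fix a complete flag starting with $A$. By the Solomon--Tits theorem (\cite{buildings} Chapter~4), the fundamental cycles $\sigma$ of the apartments containing it form a basis of $\St(H)$. Such an apartment is given by a point $B$ opposite to $A$, and an apartment of $(A+B)^\perp\cong A^\perp/A$ containing the induced flag. If $\sigma'$ is the cycle of the latter, then $\sigma_A=\sigma'$ and $\sigma_B=-\sigma'$. No other point of the apartment is opposite to $A$. Both assertions follow.
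\end{proof}

\begin{proposition}\label{zeta}
Let $C$ be a central subgroup of order $p$ of $Q$. If $\zeta=\zeta(Q,C)$ is not nilpotent on the simple module $V$, then $(Q,V)$ is symplectic.
\end{proposition}
\begin{proof}
Let $\V=\V(Q)$, and let $G\leq\Aut(Q)$ be generated by the $\tau_{u,t}$. This group acts trivially on $Q/\CB$, on ${\rm rad}\,\V$ and on $C$. So the kernel of its action on $\V/{\rm rad}\,\V$ is a normal $p$-subgroup. Hence on a simple $kG$-module, the action of $\tau_{u,t}$ depends only on $t$ and $u+{\rm rad}\,\V$. If ${\rm rad}\,\V\neq0$, then $\zeta$ kills every simple $kG$-module, so it is nilpotent on $V$.

Therefore $Q\cong R_n$. By Lemma~\ref{hall}, the restriction of $V$ to $C_{\Aut(Q)}(C)$ is a semisimple $kO(\V)$-module. The image of $\zeta$ is central in $kO(\V)$, and it is non-zero on some simple summand $V_1$. It suffices to show that $V_1\cong\St(Q)$. Indeed $\Aut(Q)/C_{\Aut(Q)}(C)$ embeds in $\F_p^\times$, so Clifford theory then gives $V\cong\St_i(Q)$ for some $i$.

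If $O(\V)$ is a $p$-group, there is nothing to prove. If $O(\V)=O_2^-(2)\cong S_3$, then $\zeta$ is the sum of the transpositions. It kills the simple module of dimension~2, so $V_1=k=\St(Q)$. If $O(\V)=O_4^+(2)\cong S_3\wr C_2$, then $\zeta$ is the sum of the six transpositions of the two factors. It is non-zero on a simple $k(S_3\times S_3)$-module only when exactly one of the two tensor factors is trivial. So $V_1$ is the natural module $k\otimes\V$, which is the Steinberg module of $\Omega_4^+(2)\cong SL_2(2)\times SL_2(2)$.

In the other cases, $O(\V)$ is $Sp_{2n}(p)$ with $n\geq1$, or $O^\pm_{2m}(2)$ with $\Omega^\pm_{2m}(2)$ simple. We use the theorem of Dagger and Humphreys (\cite{humphreys}, \cite{humphreys-book} Chapter~8): for $Sp_{2n}(p)$ and these groups $\Omega_{2m}^\pm(2)$, two simple modules other than the Steinberg module lie in the same block if the center acts on them by the same character. Only the principal block of $O^\pm_{2m}(2)$ covers that of $\Omega^\pm_{2m}(2)$, as the index is $p$. So if $V_1\not\cong\St(Q)$, then $V_1$ lies in the block of $k$ or, for odd $p$, in the block of $k\otimes\V$.

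But $\zeta$ is 0 on $k$, since it has $(p-1)p^{2n}$ or $2^{m-1}(2^m\mp1)$ terms. For odd $p$, it maps $w\in k\otimes\V$ to $\sum_{u,t}\big(w+t\beta(w,u)u\big)=0$. Hence $\zeta$ would be 0 on $V_1$, a contradiction.
\end{proof}

\section{The generic case}
In this section $(Q,V)$ is not toric. In particular $|Q|>2$.

\begin{notation}
Let $|P|=p^2|Q|$, and $C$ be a central subgroup of order $p$ of $P$. For a point $A$ of $(P,C)$, set $V_A=F(P_A)$; this is 0 unless $P_A\cong Q$. Define an endomorphism $\omega$ of the subspace $\bigoplus_AV_A$ of $\CT(P)$ by
$$(\omega c)_A=\sum_{B\ {\rm opposite\ to}\ A}\rho_{A,B}(c_B)\;.$$
\end{notation}
Since $C=[A,P]$, the subspaces obtained for different $C$ are independent.

\begin{lemma}\label{small}
Let $|P|\leq p^2|Q|$, and let $c\in\CT(P)$ be supported on core-free sections. Then $\gamma_P(c)=0$ if and only if $c$ lies in the sum of these subspaces (taken to be 0 if $|P|<p^2|Q|$), and $\omega c=-c$.
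\end{lemma}
\begin{proof}
By Corollary~\ref{gamma}(3), it suffices to compute $\Defres_y\gamma_P(c)$ for centric $y$. If $y$ is not core-free, then $S_y$ meets $Z(P)$ non-trivially, so $y$ is not linked to any core-free centric section.

A core-free centric section in $\Sigma(P)$ is either of the form $(T,\un)$, or of the form $(C_P(S),S)$ with $|S|=|P:C_P(S)|=p$. By (\ref{inertia}), one of the first kind is not linked to any of the others. Two distinct sections of the second kind are linked if and only if $[S,S']\neq\un$. In this case $D=C_P(S)\cap C_P(S')$ is normal of index $p^2$ in $P=DSS'$, so it contains $C=[S,S']$. Then $C$ commutes with $D$, $S$ and $S'$. Hence it is central of order $p$, and $SC$ and $S'C$ are opposite points of $(P,C)$.

By (\ref{link}), for $y$ centric and core-free, $\Defres_y\gamma_P(c)$ is therefore $c_A+(\omega c)_A$ if $y$ is attached to a point $A$, and $c_y$ otherwise.
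\end{proof}

\begin{lemma}\label{quadratic}
If $P_A\cong Q$, then $(\omega^2c)_A=\zeta(P_A,C)\,(\omega c)_A$.
\end{lemma}
\begin{proof}
We may assume that $A=\langle a\rangle C$ has an opposite point $\langle b\rangle C$, with $\beta(a,b)=1$. Write $P=D*\langle a,b\rangle$. The points opposite to $A$ correspond to the singular vectors $w=ua^tb$, with $u\in\V(D)$ and $t\in\F_p$. For odd $p$ there is no condition on $(u,t)$, and for $p=2$ the condition is $t=q(u)$.

The coefficient of $c_B$ in $(\omega^2c)_A$ is $\sum\rho_{A,B'}\rho_{B',B}$, summed over the points $B'$ opposite to $A$ and $B$. If $B=A$, it is the number of points opposite to $A$. This is $p|\V(D)|$ for odd $p$. For $p=2$ it is $|\V(D)|=|\Omega_1Z(D/C)|$, which is even as $|D|>2$. If $B\neq A$ commutes with $A$, the summands are constant on the orbits of the automorphism $\varepsilon$ of \ref{autos} attached to $A$ and $B$. So the coefficient is 0 in both cases.

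Finally let $B$ be opposite to $A$. We can take $B=\langle b\rangle C$, and identify $P_A$ and $P_B$ with $D$. Then $B'=\langle w\rangle C$, for $w=ua^tb$ as above with $t\neq0$. Let $g\in D$, and set $l=\beta(g,u)/t$. Then $gb^l$ centralizes $w$, and $gb^lw^{-l}$ centralizes $a$. So $\rho_{A,B'}\rho_{B',B}$ is trivial on $C_D(u)$, and maps $g$ to $gu^{-l}$ modulo $C$. It is thus equal to $\tau_{u,-1/t}$ in $\Out(D)$, and the coefficient is $\zeta(P_A,C)\rho_{A,B}$.
\end{proof}

\begin{proof}[Proof of Assertion 1 of Theorem~\ref{main}]
Suppose that $\gamma_P$ is not injective, with $|P|$ minimal. By Theorem~\ref{reduction} for $A=\un$, and Lemma~\ref{small}, we have $|P|=p^2|Q|$, and $\omega c=-c$ for some $C$ and some $c\neq0$. If $c_B\neq0$, then $\zeta(P_B,C)c_B=-c_B$ by Lemma~\ref{quadratic}. So $(Q,V)$ is symplectic, by Proposition~\ref{zeta}. Hence $\gamma_P$ is always an isomorphism when $(Q,V)$ is generic.
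\end{proof}

For symplectic pairs, a part of this injectivity survives.
\begin{proposition}\label{partial}
Let $(Q,V)=(R_n,\St_i)\neq(C_p,k)$, and let $E_2\cong A\normal P$. Then $\gamma_P$ is injective on $\CT(P;A)$.
\end{proposition}
\begin{proof}
Take a counterexample with $|P|$ minimal, and let $L\neq0$ be the kernel. By Theorem~\ref{reduction}, Lemma~\ref{small} and (\ref{split}), we have $P\cong Q*X=R_{n+1}$. So $C$ is unique, and $A=\langle a\rangle C$ is a point. Each $c\in L$ satisfies $\omega c=-c$, and is supported on the points $B=\langle b\rangle C\neq A$ which commute with $A$.

The corresponding automorphisms $\varepsilon_{a,b}$ act trivially on $A$, $C_P(A)/A$ and $P/C_P(A)$. They generate a $p$-group which preserves $L$, so they all fix some non-zero $c\in L$. For each such $B$, the terms of the sum $(\omega c)_B$ are constant on the orbits of $\varepsilon_{a,b}$, which have length $p$. Hence $c_B=-(\omega c)_B=0$. Thus $c=0$, a contradiction.
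\end{proof}

\section{The toric case}
Let $m\geq1$, and set $E=E_{m+1}$ and $G=\Aut(E)$. The pair $(E,k)$ is generic. We construct $S_{E_m,\St}$ from the functor $F=S_{E,k}$.

\npar The element $f=\sum_{Z\leq E}\mu(\un,Z)\,\Inf_{E/Z}^E\Def^E_{E/Z}$ of $B(E,E)$ is an idempotent, and $f\,\Inf_{E/Z}^E=0$ for $Z\neq\un$ (\cite{book} Section~6.2). It is equal to its opposite, and commutes with $G$. Set
$$F'(P)=(f\times{\rm Id}_P)F(E\times P)\;.$$
Then $F'$ is a $p$-biset functor with an action of $G$. As $F$ is self-dual, so is $F'$, compatibly with this action.

For a centric section $x$ of $E\times P$, the idempotent $f\times{\rm Id}_P$ fixes $[x,1]$ if $x$ covers $E$, by (\ref{def}), and kills it otherwise. The sections in $\Sigma(E\times P)$ which cover $E$ are the sections $(E\times T,S)$, where $T\leq P$ and $S$ is the graph of a homomorphism $\lambda:T\to E$. Write $[T,\lambda]$ for the corresponding element of $F'(P)$. As $\gamma_{E\times P}$ is bijective, $F'(P)$ has a basis, permuted by $G\times\Out(P)$, consisting of the elements $[T,\lambda]$ such that $N_P(T,\lambda)=T$, up to conjugation in $P$. This condition means that the section $(T,{\rm Ker}\,\lambda)$ of $P$ is centric.

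\begin{proof}[Proof of Assertion 2 of Theorem~\ref{main}]
Let $\Psi(P)$ be the space of $G$-coinvariants of $\St(E)\otimes F'(P)$. Since $\St(E)$ is projective and self-dual, $\Psi$ is a self-dual $p$-biset functor.

For an elementary abelian group $E'$, let ${\rm Inj}(E',E)$ be the set of injective homomorphisms $E'\to E$, and set $L(E')=\big(\St(E)\otimes k\,{\rm Inj}(E',E)\big)_G$. The above basis gives
$$\Psi(P)\cong\bigoplus_xL(T_x/S_x)_{W_P(x)}\;,$$
where $x$ runs through the centric sections of $P$ with elementary abelian quotient, up to conjugation. The summand of index $x$ lies in $\Indinf_{T_x/S_x}^P\Psi(T_x/S_x)$.

If $E'\leq E$, then $L(E')$ is the space of coinvariants of $\St(E)$ under the pointwise stabilizer of $E'$. The coinvariants under the unipotent radical of the stabilizer of $E'$ are $\St(E')\otimes\St(E/E')$. Hence $L(E')\cong\St(E')$ if $|E:E'|\leq p$, and $L(E')=0$ otherwise. For centric $x$, the group $W_P(x)$ embeds in $\Aut(T_x/S_x)$, so $\St(T_x/S_x)$ is a free $kW_P(x)$-module. Its coinvariants are then isomorphic to the image of the trace. Therefore
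$$\Psi(P)\cong\CT_{E_m,\St}(P)\oplus\CT_{E_{m+1},\St}(P)\;.$$
In particular $\Psi(E_m)=\St(E_m)$, and $\Psi$ vanishes on smaller groups. It remains to show that $\Psi$ is simple.

The functor $\Psi$ is generated by $\Psi(E_m)$ and $\Psi(E)$. The quotient of $\Psi(E)$ by the images of the proper inflations is the simple module $L(E)=\St(E)$. Let $\iota:K\to E$ be the inclusion of a hyperplane. By \ref{relations}(2), the element $\Ind_K^E[K,\iota]$ of $F'(E)$ is the sum of the $[E,\lambda]$, for $\lambda$ extending $\iota$. The bijective extensions form the group $\Gamma_K$ of Lemma~\ref{theta}. So the image of $\Ind_K^E\Psi(K)$ in $L(E)$ contains $\theta_K\St(E)$. This is non-zero, as $\St(E)$ is a projective $k\Gamma_K$-module with non-zero coinvariants $L(K)$.

Hence $\Psi$ is generated by the simple module $\Psi(E_m)$, and every proper subfunctor vanishes at $E_m$. By self-duality, no non-zero subfunctor vanishes at $E_m$. So $\Psi$ is simple, and $\Psi\cong S_{E_m,\St}$.
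\end{proof}

\section{The symplectic case}
Fix a non-trivial Roquette group $R$ and an integer $i$. For $j\geq0$, set $\CT_j(P)=\CT_{R_j,\St_i}(P)$, with $V_x=\St_i(T_x/S_x)$.

\npar Let $y$ be a section of $P$ with quotient $H\cong R_{j+1}$. The sections of $H$ attached to a point $B$ lift to sections of $P$ with quotient $R_j$. We call them {\em attached to} $(y,B)$, and we let $y_B$ be one of them. Define $\partial:\CT_{j+1}(P)\to\CT_j(P)$ by
$$(\partial c)_x=\sum_{(y,B)}(c_y)_B\;,$$
summed over the pairs $(y,B)$ to which $x$ is attached. Then
$$\partial\langle y,\sigma\rangle=\sum_B\langle y_B,\sigma_B\rangle\;,$$
so $\partial$ does take its values in $\CT_j(P)$. It commutes with $\Out(P)$.

Moreover $\partial^2=0$. Indeed, if $x$ is obtained from $y$ in two steps, then $S_x/S_y$ maps onto a totally singular plane $\Pi$ of $\V(H)$. The intermediate sections correspond bijectively to the points $B$ in $\Pi$, and $\sum_B(\sigma_B)_{\Pi/B}=0$ since $\sigma$ is a cycle. We set
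$$\CK_j(P)=\CT_j(P)/\partial\CT_{j+1}(P)\;.$$

\npar Let $F=S_{R_n,\St_i}$, where $(R_n,\St_i)\neq(C_p,k)$. If $y$ has quotient $R_{n+1}$ and $\sigma\in V_y$, then Lemmas \ref{solomon}(2) and \ref{small}, applied to $T_y/S_y$, give
\begin{equation}\label{heis}
\sum_B[y_B,\sigma_B]=0\quad\text{in }F(P)\;.
\end{equation}
Let $F^l(P)$ be the span of the $[x,v]$ with $|T_x|\geq p^l$, and set $\gr F(P)=\bigoplus_lF^l(P)/F^{l+1}(P)$. By Proposition~\ref{relations}, there is a surjection $\CT_n(P)\to\gr F(P)$ which sends each $\langle x,v\rangle$ to the class of $[x,v]$ in degree $\log_p|T_x|$. The groups $T_{y_B}$ in (\ref{heis}) have the same order. So we get a surjective map of $k\Out(P)$-modules
$$\overline{\gamma}_P:\CK_n(P)\to\gr F(P)\;.$$

Assertion 3 of Theorem~\ref{main} follows from the next result.
\begin{theorem}\label{resolution}
The sequence $\cdots\to\CT_2(P)\to\CT_1(P)\to\CT_0(P)$ is exact. If $(R_n,\St_i)\neq(C_p,k)$, then $\overline{\gamma}_P$ is an isomorphism.
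\end{theorem}
\begin{proof}
Set $\chi_j(P)=\sum_{l\geq0}(-1)^l\dim\CT_{j+l}(P)$. It suffices to prove that
\begin{equation}\label{ineq}
\dim\CK_j(P)\leq\chi_j(P)\ \text{ for all }j\;,\qquad \chi_n(P)\leq\dim F(P)\;.
\end{equation}
Indeed $\overline{\gamma}_P$ is then bijective. Also $\dim\CK_{j+1}(P)+\dim\CK_j(P)\leq\dim\CT_j(P)$, so the first map of the exact sequence $\CK_{j+1}(P)\to\CT_j(P)\to\CK_j(P)\to0$ is injective.

Let $Y$ be a central subgroup of order $p$ of $P$. A centric section $x$ either has $Y\leq S_x$, or covers $Y$. Hence $\CT_\bullet(P)=\CT_\bullet(P/Y)\oplus\CT_\bullet(P;Y)$ as complexes, and $F(P)\cong F(P/Y)\oplus F(P;Y)$ by (\ref{def}). So it is enough to prove (\ref{ineq}) with $(P;Y)$ in place of $(P)$. We use induction on $|P|$.

\smallskip\noindent
\underline{First case: $P$ is a Roquette group.} A section covering $Y$ has $S_x=\un$, unless $P$ is dihedral or semidihedral, $|S_x|=2$ and $T_x=S_xY$. A subgroup $R_j$ of $P$ with $j\geq1$ can only be a proper subgroup isomorphic to $D_8$. Then $V_x=k$ and $W_P(x)\neq\un$, so $\tr_x=0$. Hence $\CT_j(P;Y)=0$ for $j\geq1$, which gives the first inequality. Since $R_n\not\cong C_2$, the sections with quotient $R_n$ which cover $Y$ have $S_x=\un$, and two of them are linked only if they are equal. By (\ref{link}), the map $\gamma_P$ is injective on $\CT_n(P;Y)$, which gives the second one.

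\smallskip\noindent
\underline{Second case: $P$ is not a Roquette group.} Choose $A\normal P$ with $Y<A\cong E_2$, and set $M=C_P(A)$. Let $Z$ run through the complements of $Y$ in $A$, up to conjugation in $P$. The sections $x$ covering $Y$ are of three kinds.
\begin{itemize}
\item[(a)] $A\cap S_x\neq\un$. Then $A\cap S_x$ is a complement of $Y$ in $A$, and $N_P(x)\leq M$. These sections span a subcomplex isomorphic to $\bigoplus_Z\CT_\bullet(M/Z;A/Z)$.
\item[(b)] $x$ covers $A$. These sections span the spaces $\CT_j(P;A)$.
\item[(c)] $A\nleq T_x$. Let $\CT'_j$ be the subspace of $\CT_j(P)$ which they span.
\end{itemize}
We claim that $\partial$, followed by the projection, is an isomorphism from $\CT_{j+1}(P;A)$ to $\CT'_j$.

Let $x=(T,S)$ be of kind (c), with quotient $R_j$. As $[A,T]\leq Y$, the group $A$ normalizes $T$. If $S\leq M$, then $A$ normalizes $x$, and acts trivially on $Y$ and $T/SY$. So it acts trivially on $V_x$, and $\tr_x=0$. If $S\nleq M$, set $y=(TA,S\cap M)$. The images of $S$ and $A$ in $T_y/S_y$ generate a group isomorphic to $X$, with centralizer $(T\cap M)/S_y\cong T/S$. So $y$ has quotient $R_{j+1}$ and covers $A$, and $x$ is attached to $(y,B)$, for a point $B$ opposite to the image of $A$.

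Conversely, let $y$ cover $A$, with quotient $R_{j+1}$. Then $S_y\leq M$. A section $x$ attached to $(y,B)$ is of kind (c) exactly when $B$ is opposite to the image of $A$, and then $y=(T_xA,S_x\cap M)$. Hence $(\partial c)_x=(c_y)_B$, for such $x$ and $c\in\CT_{j+1}(P;A)$. By Lemma~\ref{solomon}(1), our map is injective. By the same lemma, each $\langle x,v\rangle\in\CT'_j$ is the image of some $\langle y,\sigma\rangle$. This proves the claim.

It follows that every element of $\CT_j(P;Y)$ is congruent, modulo the image of $\partial$, to one supported on sections of kinds (a) and (b). Moreover the contributions of kinds (b) and (c) to $\chi_j$ telescope. Thus
\begin{align*}
\dim\CK_j(P;Y)&\leq\sum_Z\dim\CK_j(M/Z;A/Z)+\dim\CT_j(P;A)\;,\\
\chi_j(P;Y)&=\sum_Z\chi_j(M/Z;A/Z)+\dim\CT_j(P;A)\;.
\end{align*}
Finally, by (\ref{res}) and (\ref{def}), the map $\bigoplus_Z\Defres^P_{M/Z}$ kills $F(P;A)$, and it is a left inverse of $\bigoplus_Z\Indinf_{M/Z}^P$ on $\bigoplus_ZF(M/Z;A/Z)$. With Proposition~\ref{partial}, this gives
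$$\dim F(P;Y)\geq\sum_Z\dim F(M/Z;A/Z)+\dim\CT_n(P;A)\;.$$
The inequalities for $(P;Y)$ now follow from those for the pairs $(M/Z;A/Z)$.
\end{proof}

\section{Applications}
The non-zero evaluations $S_{Q,V}(P)$ are pairwise non-isomorphic simple $kB(P,P)$-modules, and every simple module occurs in this way (\cite{bst1} Proposition~3.1). So Theorem~\ref{main} lists the simple $kB(P,P)$-modules with their dimensions. These dimensions are also the multiplicities of the conjugacy classes of primitive idempotents in a decomposition of the identity of $kB(P,P)$. For a $p$-group, the rank of the trace on a module is the rank of a maximal free summand. Hence:

\begin{corollary}
Let $P$ and $Q$ be finite $p$-groups.
\begin{enumerate}
\item If $(Q,V)$ is generic, then $S_{Q,V}(P)\neq0$ if and only if $P$ has a section $x$ with quotient $Q$ such that the $kW_P(x)$-module $V_x$ has a non-zero free summand.
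\item If $Q$ is neither a Roquette group nor $D_8$, then $S_{Q,k}(P)$ has a basis indexed by the conjugacy classes of subgroups $S$ of $P$ such that $N_P(S)/S\cong Q$.
\end{enumerate}
\end{corollary}
\begin{proof}
Only Assertion 2 needs a comment. The hypothesis means that $(Q,k)$ is generic, and $W_P(x)=\un$ if and only if $T_x=N_P(S_x)$.
\end{proof}

To treat the Burnside functor, we need the cokernel $\CK_0$ of Section~8.
\begin{lemma}\label{K0}
Let $i=0$. Then $[\CK_0(P)]=\pi_R(P)$ if $R\not\cong C_2$, and for $R=C_2$
$$[\CK_0(P)]=\pi_{C_2}(P)+\sum_{m\geq4}\big(2\pi_{D_{2^m}}(P)+\pi_{SD_{2^m}}(P)\big)\;.$$
\end{lemma}
\begin{proof}
Take $Y$, $A$, $M$ and $Z$ as in the second case of the proof of Theorem~\ref{resolution}. By Clifford theory, the maps $\Indinf_{M/Z}^P$ give a bijection from the simple $\Q(M/Z)$-modules which are non-trivial on $A/Z$, for the various $Z$, to the simple $\Q P$-modules which are non-trivial on $Y$. This bijection preserves types. In particular $R_1$ has a unique faithful simple rational module, which is induced from $\phi_R$ through any point.

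For a section $x$ with quotient $R$, set $\phi_x=\Indinf_{T_x/S_x}^P\phi_R$. The space $\CT_0(P)$ has a basis consisting of the $\langle x,1\rangle$ with $W_P(x)=\un$. The image of $\partial$ is spanned by the differences $\langle y_B,1\rangle-\langle y_{B'},1\rangle$, and we have just seen that $\phi_{y_B}\cong\phi_{y_{B'}}$. Each non-zero difference identifies two basis elements, or kills one. So $\CK_0(P)$ is the permutation module on an $\Out(P)$-set $\Lambda(P)$, on which $x\mapsto\phi_x$ is well defined.

We claim that the values of this map are simple modules, and that its fibers have the sizes given by the coefficients in the statement. By induction, it suffices to consider $\CK_0(P;Y)$. If $P$ is not a Roquette group, then $\CT_0(P;A)=0$, so the natural map $\bigoplus_Z\CK_0(M/Z;A/Z)\to\CK_0(P;Y)$ is surjective. It is bijective, since both sides have dimension $\chi_0(P;Y)$. The claim then follows by induction from the first paragraph.

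If $P$ is a Roquette group, then $\CK_0(P;Y)=\CT_0(P;Y)$. Its basis consists of $(P,\un)$ if $P\cong R$, and, when $R=C_2$, of the classes of sections $(SY,S)$ with $S$ non-central of order 2. There are two such classes if $P$ is dihedral, and one if $P$ is semidihedral. For them $\phi_x$ is a multiple of $\phi_P$, of dimension $|P|/4$, so $\phi_x\cong\phi_P$. This proves the claim.

Fibers of size 2 occur only for $p=2$, where a permutation module of dimension 2 has two trivial composition factors. The lemma follows.
\end{proof}

The multiplicity of $S_{Q,V}$ as a composition factor of $kB$ is the multiplicity $m_{Q,V}$ of the simple $kB(Q,Q)$-module $V$ in $kB(Q)$ (see \cite{bst1} Proposition~3.5). We write $[kB]=\sum m_{Q,V}[S_{Q,V}]$.

\begin{theorem}\label{burnside}
The composition factors of the $p$-biset functor $kB$ are given by
$$[kB]=\sum_{Q\not\cong C_p}[S_{Q,k}]+\sum_{R}[S_{R*X,\St}]+\delta_p\;,$$
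where $Q$ runs through finite $p$-groups and $R$ through non-trivial Roquette $p$-groups, up to isomorphism. Here $\delta_p=0$ for odd $p$, and
$$\delta_2=[S_{D_8*D_8,\St}]+\sum_{m\geq4}\big(2[S_{D_{2^m},k}]+[S_{SD_{2^m},k}]\big)\;.$$
\end{theorem}
\begin{proof}
The restriction of $kB$ to the groups of order at most $|P|$ has finite length, so $[kB(P)]=\sum m_{Q,V}[S_{Q,V}(P)]$. Since $S_{P,V}(P)=V$, these equations determine the $m_{Q,V}$ by induction on $|Q|$. Hence it suffices to check the formula in the Grothendieck group of $k\Out(P)$-modules, for each $P$.

Sorting the subgroups $S$ of $P$ according to $N_P(S)/S$ gives
$$kB(P)\cong\bigoplus_Q\CT_{Q,k}(P)\;.$$
We drop $P$ from the notation. If $Q$ is neither a Roquette group nor $D_8$, then $[\CT_{Q,k}]=[S_{Q,k}]$. If $Q$ is $D_8$ or a Roquette group of order greater than $p$, then $[\CT_{Q,k}]=[S_{Q,k}]+[S_{Q*X,\St}]$, by Assertion~3 of Theorem~\ref{main}. Finally, Theorem~\ref{resolution} for $R=C_p$ and $i=0$ gives
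$$[\CT_{\un,k}]+[\CT_{C_p,k}]=\pi_\un+[\CK_0]+[S_{X,\St}]\;.$$
Lemma~\ref{K0} expresses $[\CK_0]$ in terms of the $\pi_R$. We have $\pi_\un+\pi_{C_p}=[S_{\un,k}]$ by \ref{trivial}. For $|R|>p$, we have $\pi_R=[S_{R,k}]$, by Theorem~\ref{resolution} and Lemma~\ref{K0}. Adding up gives the formula.
\end{proof}

\begin{example}
For odd $p$, the group $X$ has $2p+5$ conjugacy classes of subgroups. The factors $S_{\un,k}$, $S_{E_2,k}$, $S_{X,k}$ and $S_{X,\St}$ of $kB$ have dimensions $p+3$, $1$, $1$ and $p$ at $X$. For $p=2$, the group $D_{16}$ has 11 classes of subgroups. The factors $S_{\un,k}$, $S_{E_2,k}$, $S_{D_8,k}$ and $S_{D_{16},k}$ have multiplicities $1,1,2,3$, and dimensions $5,1,1,1$ at $D_{16}$.
\end{example}

\begin{thebibliography}{99}\small
\bibitem{buildings} P. Abramenko and K. S. Brown. {\em Buildings}. Graduate Texts in Math. 248, Springer, 2008.
\bibitem{bf} D. Benson and M. Feshbach. Stable splittings of classifying spaces of finite groups. {\em Topology}, 31:157--176, 1992.
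\bibitem{doublact} S. Bouc. Foncteurs d'ensembles munis d'une double action. {\em J. Algebra}, 183:664--736, 1996.
\bibitem{fonctrq} S. Bouc. The functor of rational representations for $p$-groups. {\em Adv. Math.}, 186:267--306, 2004.
\bibitem{dade} S. Bouc. The Dade group of a $p$-group. {\em Invent. Math.}, 164:189--231, 2006.
\bibitem{book} S. Bouc. {\em Biset functors for finite groups}. Lecture Notes in Math. 1990, Springer, 2010.
\bibitem{idempotents} S. Bouc. Idempotents of double Burnside algebras, $L$-enriched bisets, and decomposition of $p$-biset functors. arXiv preprint, 2016.
\bibitem{somesimple} S. Bouc. Some simple biset functors. arXiv:2105.07234, 2021.
\bibitem{bst1} S. Bouc, R. Stancu, and J. Th\'evenaz. Simple biset functors and double Burnside ring. {\em J. Pure Appl. Algebra}, 217:546--566, 2013.
\bibitem{bst2} S. Bouc, R. Stancu, and J. Th\'evenaz. Vanishing evaluations of simple functors. {\em J. Pure Appl. Algebra}, 218:218--227, 2014.
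\bibitem{both} S. Bouc and J. Th\'evenaz. The group of endo-permutation modules. {\em Invent. Math.}, 139:275--349, 2000.
\bibitem{deligne} P. Deligne. Les constantes des \'equations fonctionnelles des fonctions $L$. In Lecture Notes in Math. 349, pages 501--597. Springer, 1973.
\bibitem{humphreys} J. E. Humphreys. Defect groups for finite groups of Lie type. {\em Math. Z.}, 119:149--152, 1971.
\bibitem{humphreys-book} J. E. Humphreys. {\em Modular representations of finite groups of Lie type}. London Math. Soc. Lecture Note Series 326, Cambridge University Press, 2006.
\bibitem{mp} J. Martino and S. Priddy. The complete stable splitting for the classifying space of a finite group. {\em Topology}, 31:143--156, 1992.
\bibitem{mitchell} S. Mitchell and S. Priddy. Stable splittings derived from the Steinberg module. {\em Topology}, 22:285--298, 1983.
\bibitem{rognerud} B. Rognerud. Around evaluations of biset functors. arXiv:1511.03314, 2015.
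\bibitem{taylor} D. E. Taylor. {\em The geometry of the classical groups}. Heldermann, 1992.
\bibitem{webb} P. Webb. Two classifications of simple Mackey functors with applications to group cohomology and the decomposition of classifying spaces. {\em J. Pure Appl. Algebra}, 88:265--304, 1993.
\end{thebibliography}
\end{document}
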